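\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\Z}{\mathbb Z}

\title{\bf A strong divisibility theorem for compound graphs\\ and a product formula for Aztec pillows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tong showed that the matching count of a planar bipartite graph divides that of any sign-weighted compound graph built from it. We extend this theorem to planar bipartite graphs in which the copies of the base graph are joined arbitrarily, and we replace the single divisor by an explicit product of matching counts. The result contains both Tong's theorem and Ciucu's factorization theorem, as Tong suggested might be possible. When the stems and leaves sit at inequivalent vertices, it gives the best possible power of the base count. We then prove a product formula for the number of domino tilings of an Aztec pillow. This solves a problem of Propp and establishes Tong's divisibility conjectures for pillows.
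\end{abstract}

\section{Introduction}

Planar graphs of related shapes often have numbers of perfect matchings that divide one another. Write $\#G$ for the number of perfect matchings (``matchings'' for short) of $G$, counted with weights if $G$ is weighted. The standard example is the $m\times n$ grid $R(m,n)$, for which $\#R(a,b)\mid\#R(A,B)$ whenever $a+1\mid A+1$ and $b+1\mid B+1$.

Tong \cite{tong} explained this example by means of \emph{compound graphs}. These consist of copies of a base graph $G$, placed at the vertices of a bipartite supergraph, together with black vertices of degree two (stems) and white vertices of degree one (leaves). Tong's divisibility theorem says that $\#G\mid\#H$ for a compound graph $H$, once the edges at the stems and leaves have been given suitable signs. Ciucu's factorization theorem \cite{ciucu} treats only two copies, but it allows stems of both colors and factors $\#H$ completely. Tong closed by suggesting that the two theorems might have a common generalization. Related work includes Kuperberg's decomposition of Kasteleyn matrices under a symmetry group \cite{kuperberg}, the divisibility results of Cimasoni and Kassel for graph coverings \cite{ck}, and a new version of the factorization theorem due to Byun, Ciucu and Lee \cite{bcl}.

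Our first result, Theorem~\ref{thm:main}, is such a generalization. We allow the $k$ copies of $G$ to be joined in any way that keeps $H$ planar and bipartite; no symmetry or covering map is needed. To each set $X$ of outer vertices of $G$ we attach a vector space $E_X$, computed from the signed edges outside the copies, and we prove that
\[
\prod_X \#(G-X)^{\dim E_X}\ \Big|\ \#H,
\]
where the product is over those $X$ for which $G-X$ has equally many vertices of each color. Tong's theorem comes from one vector of $E_\emptyset$, and Ciucu's comes from two vectors belonging to different sets $X$. The proof develops the invariant-subspace argument of Tong's zero-sum lemma. Theorem~\ref{thm:sharp} is a converse. For stems and leaves at inequivalent vertices, it shows that the exponent of $\#G$ cannot be improved, and that Tong's sign-weighting is essentially the only weighting that works.

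Tong also proposed a divisibility property for the Aztec pillows $AP_n$, and checked by computer for $m,n<77$ that $\#AP_m\mid\#AP_n$ when $m+3\mid n+3$. Earlier, Propp \cite[Problem 13]{propp} had asked for a formula for $\#AP_n$, and had conjectured that it is a perfect square times a term of an explicit linearly recurrent sequence. Tong observed that each of these two factors appears to have the divisibility property as well. Hanusa expressed $\#AP_n$ as a determinant \cite{hanusa1} and showed that it is a sum of two squares \cite{hanusa2}, but to our knowledge all of these conjectures have remained open.

Our second result, Theorem~\ref{thm:pillow}, settles them. We show that
\[
\#AP_n=\prod_{\{z_1,z_2,z_3\}}\bigl(1+|z_1+z_2+z_3|^2\bigr),
\]
where the product runs over the triangles whose vertices are $(n+3)$rd roots of unity, taken up to rotation. Scalene triangles occur in mirror pairs and supply Propp's square, while isosceles triangles supply the recurrent sequence. Divisibility holds because the smaller regular polygon is inscribed in the larger. This formula is not deduced from Theorem~\ref{thm:main}; we obtain it by a separate study of the kernel of the Kasteleyn operator.

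\section{Definition of Generalized Compound Graphs}

All graphs are finite and simple, and have their vertices properly colored black and white. A graph is \emph{balanced} if the two colors occur equally often. Edge weights lie in an integral domain $R$ with fraction field $F$. The weight of a matching is the product of its edge weights, and $\#G$ is the total weight of all matchings.

Fix a weighted plane graph $G$, the \emph{base graph}, with black vertex set $B$ and white vertex set $W$. It need not be balanced. Its \emph{outer vertices} are those on the unbounded face.

A \emph{generalized compound graph} over $G$ is a weighted plane bipartite graph $H$ with vertex-disjoint subgraphs $G_1,\dots,G_k$ such that
\begin{itemize}
\item each $G_i$ is a copy of $G$ with the same colors and weights, embedded as $G$ or as its mirror image;
\item no cycle of $G_i$ encloses a vertex that is not in $G_i$.
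\end{itemize}
Copies of the same vertex or edge of $G$ are \emph{equivalent}. The vertices of $H$ in no copy are \emph{roots}, and the edges in no copy are \emph{links}. Roots may have any color and any degree. Links may have any weight, and may join two roots, two copies, or a root and a copy.

A root of degree one is a \emph{leaf}, and a root of degree two whose neighbors are equivalent is a \emph{stem}. In the compound graphs of \cite{tong}, the graphs $G$ and $H$ are balanced, every link joins a root to a copy, every root is a black stem or a white leaf, and the stems follow the edges of a bipartite graph on $\{1,\dots,k\}$, the \emph{supergraph}.

\section{Sign Functions and the Kasteleyn Operator}

Consider a function $\sgn$ from the edges of a plane bipartite graph to $\{1,-1\}$, and the condition
\begin{equation}\label{eq:sign}
\prod_{e\in C}\sgn e=(-1)^{|C|/2+A(C)-1}
\end{equation}
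on a simple cycle $C$ that strictly encloses $A(C)$ vertices. As in \cite{tong}, we call $\sgn$ a \emph{sign function} if \eqref{eq:sign} holds whenever $A(C)$ is even. We call it \emph{strict} if \eqref{eq:sign} holds for all $C$. The \emph{Kasteleyn matrix} has rows indexed by the black vertices and columns by the white vertices. Its entry is $\sgn(e)\wt(e)$ at each edge $e$ and zero elsewhere.

\begin{theorem}[Kasteleyn \cite{kasteleyn}, Percus \cite{percus}]\label{thm:kp}
Every connected plane bipartite graph has a strict sign function. For any sign function on a balanced plane bipartite graph, the determinant of the Kasteleyn matrix is the weighted number of matchings, up to a sign independent of the weights.
\end{theorem}

Strict sign functions also exist on disconnected graphs. Choose one on each component. Then, for each vertex $x$, draw a generic ray from $x$ and negate an edge of any other component each time the ray crosses it. This changes the sign of exactly those cycles in other components that enclose $x$.

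\begin{lemma}\label{lem:respect}
Every generalized compound graph has a strict sign function that gives equivalent edges equal signs.
\end{lemma}

\begin{proof}
Take any strict sign function on $H$. Cycles of $G_i$ enclose only vertices of $G_i$, so its restrictions to $G_1$ and $G_i$ are both strict sign functions on $G$. Their ratio has product $1$ around every cycle, and hence has the form $uv\mapsto\eta_i(u)\eta_i(v)$ with $\eta_i=\pm1$. For each vertex of $G_i$ at which $\eta_i=-1$, negate all incident edges of $H$. This leaves every cycle product unchanged and makes the two restrictions agree. Do this for each $i>1$.
\end{proof}

Fix any sign function on $H$ that gives equivalent edges equal signs. It induces a sign function on $G$. Let $K_H$ and $K$ be the Kasteleyn matrices of $H$ and $G$. No cycle of $G$ strictly encloses an outer vertex, so deleting a set $X$ of outer vertices leaves a sign function on $G-X$. If $G-X$ is balanced, it follows that
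\begin{equation}\label{eq:minor}
\det K_{B\setminus X,\,W\setminus X}=\pm\#(G-X).
\end{equation}

We regard $K_H$ as an operator from functions on white vertices to functions on black vertices. For a vertex $v$ of $G$ and $\sigma\in F^k$, let $v\otimes\sigma$ be the function equal to $\sigma_i$ at the copy of $v$ in $G_i$, for each $i$, and zero elsewhere. Let $J$ be the part of $K_H$ contributed by the links. Then
\[
K_H(u\otimes\sigma)=\sum_{v\in B}K_{vu}\,(v\otimes\sigma)+J(u\otimes\sigma)\qquad(u\in W),
\]
and $K_Hy=Jy$ whenever $y$ is supported on the white roots.

\section{The Strong Divisibility Theorem}

For a set $X$ of outer vertices of $G$, let $E_X$ be the space of all $\sigma\in F^k$ such that
\begin{enumerate}
\item[(i)] $J(u\otimes\sigma)=0$ for every white vertex $u\notin X$ of $G$;
\item[(ii)] for every black vertex $v\in X$, there is an $F$-valued function $y$ supported on the white roots with $Jy=v\otimes\sigma$.
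\end{enumerate}
This space does not depend on the weights of $G$. We may therefore replace those weights by independent indeterminates $\mathbf x=(x_e)$, so that $\#H\in R[\mathbf x]$, and do linear algebra over $F(\mathbf x)$.

Suppose that $\sigma^1,\dots,\sigma^r$ are linearly independent, with $\sigma^j\in E_{X_j}$. Put $U_j=X_j\cap W$ and $V_j=X_j\cap B$. For $u\in U_j$ let $z_{u,j}=J(u\otimes\sigma^j)$, and for $v\in V_j$ choose $y_{v,j}$ as in (ii), with $Jy_{v,j}=v\otimes\sigma^j$. Letting $j$ run from $1$ to $r$, form two lists of $F$-valued functions:
\begin{align*}
\cS&:\quad u\otimes\sigma^j\ \ (u\in W),\qquad y_{v,j}\ \ (v\in V_j);\\
\cT&:\quad v\otimes\sigma^j\ \ (v\in B),\qquad z_{u,j}\ \ (u\in U_j).
\end{align*}

\begin{lemma}[Block lemma]\label{lem:block}
Suppose that $\#H\ne0$ in $R[\mathbf x]$, and that each $G-X_j$ has at least as many white vertices as black ones. Then each $G-X_j$ is balanced, both lists are linearly independent, and $K_H$ maps the span of $\cS$ onto the span of $\cT$, with determinant $\pm\prod_j\#(G-X_j)$ in these bases. Moreover,
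\[
\#H=Q\prod_{j=1}^r\#(G-X_j)
\]
for some $Q\in R[\mathbf x]$, and $Q\in R$ if $r=k$.
\end{lemma}

\begin{proof}
By construction,
\begin{equation}\label{eq:action}
K_H(u\otimes\sigma^j)=\sum_{v\in B}K_{vu}\,(v\otimes\sigma^j)+
\begin{cases}z_{u,j}&\text{if }u\in U_j,\\0&\text{otherwise,}\end{cases}
\qquad K_Hy_{v,j}=v\otimes\sigma^j.
\end{equation}
The $y_{v,j}$ are independent because their images are. They are supported on the roots, while the independent functions $u\otimes\sigma^j$ vanish there. So $\cS$ is independent. Also
\[
|\cS|-|\cT|=\sum_j\bigl(|W\setminus X_j|-|B\setminus X_j|\bigr)
\]
is a sum of nonnegative terms. Since $K_H$ is injective and maps $\cS$ into the span of $\cT$, every term is zero and $\cT$ is independent.

The matrix of \eqref{eq:action} is block diagonal, with one block for each $j$. The column of $y_{v,j}$ has a single nonzero entry, a $1$ in the row of $v\otimes\sigma^j$. The row of $z_{u,j}$ has a single nonzero entry, a $1$ in the column of $u\otimes\sigma^j$. Expanding along these rows and columns leaves the minor \eqref{eq:minor}, so the $j$th block has determinant $\pm\#(G-X_j)$.

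Now extend $\cS$ and $\cT$ to bases consisting of $F$-valued functions. This multiplies $\det K_H$ by a nonzero element of $F$ and makes the matrix block triangular, with entries in $F[\mathbf x]$. We obtain the factorization with $Q\in F[\mathbf x]$. If $r=k$, then the image of $K_H-J$ lies in the span of $\cT$, so the other diagonal block does not involve $\mathbf x$, and $Q$ is constant.

Finally, each $\#(G-X_j)$ is a nonempty sum of distinct monomials. Their product thus has leading coefficient $1$ in lexicographic order, and dividing $\#H$ by it never takes us outside $R[\mathbf x]$.
\end{proof}

\begin{theorem}[Strong Divisibility Theorem]\label{thm:main}
Let $H$ be a generalized compound graph over $G$, and let $\mathcal X$ be the family of sets $X$ of outer vertices for which $G-X$ is balanced. Then
\[
\#H=Q\prod_{X\in\mathcal X}\#(G-X)^{\dim E_X}
\]
for some $Q\in R$. If the spaces $E_X$ with $X\in\mathcal X$ span $F^k$, then $Q$ can be chosen independently of the weights of $G$.
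\end{theorem}

\begin{proof}
We work with indeterminate base weights and specialize at the end. If $\#H=0$, take $Q=0$. Otherwise choose a maximal linearly independent family $\sigma^1,\dots,\sigma^r$ in the union of the spaces $E_X$, $X\in\mathcal X$, say with $\sigma^j\in E_{X_j}$. By Lemma~\ref{lem:block}, it is enough to show that each $X\in\mathcal X$ occurs exactly $\dim E_X$ times among the $X_j$.

Let $\sigma\in E_X$, and use maximality to write $\sigma=\sum_j\lambda_j\sigma^j$. For a white vertex $u\notin X$ we have
\[
0=J(u\otimes\sigma)=\sum_{j:\,u\in U_j}\lambda_jz_{u,j}.
\]
Since $\cT$ is independent, $\lambda_j\neq0$ implies $U_j\subseteq X\cap W$.

For a black vertex $v\in X$ we have $v\otimes\sigma=K_Hy$ with $y$ supported on the roots. As $v\otimes\sigma$ is in the span of $\cT$ and $K_H$ is injective, $y$ is in the span of $\cS$. Being supported on the roots, it is a combination of the $y_{v',j}$ alone. Hence $v\otimes\sigma$ is a combination of the $v'\otimes\sigma^j$ with $v'\in V_j$. Thus $\lambda_j\ne0$ implies $V_j\supseteq X\cap B$.

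Both $G-X$ and $G-X_j$ are balanced, so $|U_j|-|V_j|=|X\cap W|-|X\cap B|$. The two inclusions therefore force $X_j=X$ whenever $\lambda_j\ne0$. It follows that the $\sigma^j$ with $X_j=X$ form a basis of $E_X$.
\end{proof}

To recover Tong's theorem, recall that sign-weighting gives each link $e$ the weight $\sgn e$, so that all nonzero entries of $J$ equal $1$. A proper coloring $\sigma\in\{1,-1\}^k$ of the supergraph then cancels at every stem. It lies in $E_\emptyset$, and so $\#G\mid\#H$.

Rectangles now need no decomposition into smaller compound graphs. For $ab$ even, $R(A,B)$ is itself a generalized compound graph over $R(a,b)$, with the copies identified by reflection in the rows and columns that separate them. Give sign $(-1)^j$ to the vertical edges in column $j$ and sign $1$ to the horizontal edges. The checkerboard coloring of the copies then lies in $E_\emptyset$.

\section{Sharpness of the Exponent}

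Suppose that $G$ is balanced and has distinct marked outer vertices $u_1,\dots,u_p$ (white) and $v_1,\dots,v_p$ (black), with $p\ge1$. We call $H$ \emph{plain} if it has the following roots, and no links except those described: for each $l$, a white leaf attached to a copy of $v_l$, and for each $s$, a black root attached to one or two copies of $u_s$. This class includes all of Tong's compound graphs whose stems and leaves sit at pairwise inequivalent vertices. If a plain graph has a matching, then deleting the links that lie in no matching keeps it plain and does not change $\#H$.

\begin{theorem}[Sharpness]\label{thm:sharp}
For every cyclic order of $u_1,\dots,u_p,v_1,\dots,v_p$, there is a balanced base graph $G$, with these vertices in that order on its outer face, that has the following property. Let $H$ be any plain graph over $G$ in which every link lies in a matching. Give the links arbitrary nonzero weights in a field $F$, and give $G$ indeterminate weights. Then $(\#G)^e$ divides $\#H$ in $F[\mathbf x]$ if and only if $e\le\dim E_\emptyset$.
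\end{theorem}

Let $a_{si}$ be the entry of $J$ between the $s$th black root and the copy of $u_s$ in $G_i$. Then $E_\emptyset$ is the kernel of the $p\times k$ matrix $a=(a_{si})$. Suppose the black roots are all stems and form a connected bipartite supergraph. This kernel is nonzero exactly when the rows and columns of $a$ can be rescaled to make all nonzero entries $1$. In that case the theorem says that divisibility holds only for Tong's sign-weighting and its rescalings.

We need two lemmas. The first uses the standard crossover for planar linear circuits.

\begin{lemma}\label{lem:planar}
There is a balanced plane graph $G$, with the marked vertices in the given order on its outer face, such that the following holds. For any $p\times p$ matrix $A$, one can place entries $\pm1$ and entries of $A$ on the edges of $G$ so that eliminating the unmarked rows and columns, using pivots $\pm1$, leaves $A$.
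\end{lemma}

\begin{proof}
Put the marked vertices on a circle in general position, and draw every chord $v_lu_s$, with entry $A_{ls}$. Think of white vertices as variables and black vertices as linear forms in them. Suppose edges $uv$ and $u'v'$ cross, with $u$ and $u'$ white. Remove the two edges. Add white vertices $g_1,\dots,g_5$ and black vertices with the forms
\[
u-g_1,\quad u'-g_2,\quad g_1+g_2-g_3,\quad g_3-g_1-g_4,\quad g_3-g_2-g_5.
\]
Join $g_5$ to $v$ and $g_4$ to $v'$, using the entries of the removed edges. Eliminating the new rows and columns uses pivots $-1$ and substitutes $g_5=u$ and $g_4=u'$. It therefore restores the previous matrix.

The new edges can be drawn without further crossings. Picture the old edges as running downward, from $u$ at the upper left and $u'$ at the upper right. Put $g_1,g_2$ at the upper left and right, $g_3$ in the center, and $g_4,g_5$ at the lower left and right, with the $j$th new black vertex just above $g_j$. Removing the crossings one at a time in this way produces $G$.
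\end{proof}

The second lemma uses the familiar description of minors in the incidence matrix of a gain graph; compare \cite{zaslavsky}. Let $H$ be as in the theorem. Fix a matching of $H$, and let $\pi(s)$ be the copy into which it matches the $s$th black root. Since $G$ is balanced, each copy receives as many black roots as it has white leaves.

\begin{lemma}\label{lem:rows}
There is a set $I$ of $\operatorname{rank}a$ black roots on which $\pi$ is injective and for which $\det a_{I,\pi(I)}\ne0$.
\end{lemma}

\begin{proof}
View each stem $s$ as an edge between two copies, directed toward $\pi(s)$. Some other matching reverses this edge, and it gives an orientation with the same in-degrees. The edges on which the two orientations differ decompose into directed cycles. So every edge is on a directed cycle, and every component is strongly connected. The matrix $a$ is block diagonal over the components, so we may assume there is just one.

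Suppose we have a nonempty set of copies, called reached, and some chosen rows supported on the reached copies. By strong connectivity we can repeatedly choose an edge from a reached copy to a new one, until all copies are reached. Each step adjoins a row $s$ and the column $\pi(s)$ to our minor, and multiplies it by $\pm a_{s,\pi(s)}\ne0$. Starting from one copy and the empty minor gives a nonzero minor of size $k-1$. This proves the lemma unless $a$ has rank $k$.

In that case it suffices to start from a black leaf and its copy, or from a directed cycle whose own square minor is nonzero. Suppose neither exists. Give an edge $s$ from $i$ to $j$ the gain $-a_{si}/a_{sj}$. The minor of a directed cycle vanishes exactly when its gains have product $1$, so the gains have product $1$ along every closed directed walk. The product $\sigma_j$ of the gains along a directed path from copy $1$ to copy $j$ is then well defined. It satisfies $a\sigma=0$, contradicting $\operatorname{rank}a=k$.
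\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $G$ from Lemma~\ref{lem:planar}. One direction is Theorem~\ref{thm:main}. For the other, let $M$ be a $p\times p$ matrix of new indeterminates, let $\mathbf 1$ be the all-ones column, and put $\mu=\mathbf 1^TM^{-1}\mathbf 1\neq0$. The matrix
\[
A=(M+\tau^{-1}\mathbf 1\mathbf 1^T)^{-1}
=M^{-1}-\frac{M^{-1}\mathbf 1\mathbf 1^TM^{-1}}{\tau+\mu}
\]
has entries in $F(M)[[\tau]]$, and $\det A=\tau/((\tau+\mu)\det M)$ has order $1$ in $\tau$. Specialize $\mathbf x$ so that $K$ becomes the matrix that Lemma~\ref{lem:planar} gives for $A$. Then $\#G$ becomes $\pm\det A$.

Let $i(l)$ be the copy carrying the $l$th white leaf, and put $C_{sl}=a_{s,i(l)}$. In $K_H$, eliminate the unmarked vertices of every copy, and then take the Schur complement of the $k$ blocks $A$. Up to a nonzero factor in $F$, this shows that $\#H$ becomes
\[
(\det A)^k\,\det\bigl(C_{sl}(M_{sl}+\tau^{-1})\bigr)_{s,l}.
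\]
Let $r=\operatorname{rank}a$. The coefficient of $\tau^{-r}$ in the last determinant is
\[
\sum_{|I|=|L|=r}\pm\det C_{I,L}\,\det(C_{sl}M_{sl})_{s\notin I,\ l\notin L},
\]
and different summands have no monomial in common.

Choose a bijection $\beta$ from the black roots to the white leaves with $i(\beta(s))=\pi(s)$. Take $I$ from Lemma~\ref{lem:rows} and $L=\beta(I)$. The corresponding summand is nonzero, because $\det C_{I,L}=\pm\det a_{I,\pi(I)}$ and every $C_{s,\beta(s)}$ is nonzero. So the specialization of $\#H$ has order at most $k-r=\dim E_\emptyset$ in $\tau$. If $(\#G)^e\mid\#H$, that order is at least $e$.
\end{proof}

\section{Aztec Pillows}

For $n\ge1$, the Aztec pillow $AP_n$ is the subgraph of the square lattice induced by
\[
\{(x,y)\in\Z^2:\ 0\le x+y\le2n,\ \ -3\le x-3y\le2n-1\}.
\]
Row $y$ runs from $x=3y-3$ to $x=2n-y$ if $y\ge1$, and from $x=-y$ to $x=2n-1+3y$ if $y\le0$. The two central rows have $2n$ vertices each, so our indexing agrees with \cite{tong}. Let $P_n(t)$ be the weighted number of matchings when vertical edges have weight $t$ and horizontal edges have weight $1$.

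Put $N=n+3$. An \emph{$N$-triangle} is a set of three distinct nonzero complex numbers with equal $N$th powers, taken up to a common scalar. Equivalently, it is a set of three $N$th roots of unity, taken up to rotation. For $T=\{z_1,z_2,z_3\}$ define
\[
\rho(T)=(z_1+z_2+z_3)(z_1^{-1}+z_2^{-1}+z_3^{-1})=\frac{e_1e_2}{e_3},
\]
where the $e_j$ are the elementary symmetric functions of $T$. For a representative on the unit circle, $\rho(T)=|z_1+z_2+z_3|^2\ge0$.

\begin{theorem}[Pillow Formula]\label{thm:pillow}
For all $n\ge1$,
\[
P_n(t)=\prod_T\bigl(1+\rho(T)\,t^2\bigr),
\]
where $T$ runs over the $(n+3)$-triangles.
\end{theorem}

For example, the four $6$-triangles have $\rho=4,1,1,0$, which gives $\#AP_3=5\cdot2\cdot2\cdot1=20$.

We begin by changing coordinates. Label a white vertex $(a,b)$ if $x+y=2a$ and $x-3y=2b-2$. Label a black vertex $(a,b)$ if $x+y=2a+1$ and $x-3y=2b-3$. The labels that occur are
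\begin{align*}
\text{white:}&\quad 0\le a\le n,\quad 0\le b\le n,\quad a+b\text{ odd};\\
\text{black:}&\quad 0\le a\le n-1,\quad 0\le b\le n+1,\quad a+b\text{ even}.
\end{align*}
All bounded faces of $AP_n$ are unit squares, so we may use the usual complex form of Kasteleyn's matrix \cite{kenyon}, with entry $1$ on horizontal edges and $c=\sqrt{-1}\,t$ on vertical edges. Its determinant is a nonzero constant times $P_n(t)$. In the new coordinates it acts by
\begin{equation}\label{eq:Kc}
(K_cf)(a,b)=c\,f(a,b+1)+f(a+1,b)+f(a,b-1)+c\,f(a+1,b-2),
\end{equation}
where $f$ is taken to be zero when its second argument is outside $[0,n]$.

Fix a complex number $c\ne0$, and define polynomials $h_b(\xi)$ by $h_{-2}=h_{-1}=0$, $h_0=1$, and
\begin{equation}\label{eq:rec}
c\,h_{b+1}+\xi h_b+h_{b-1}+c\,\xi h_{b-2}=0\qquad(b\ge0).
\end{equation}
For $b\ge0$, the polynomial $h_b$ has degree $b$ and satisfies $h_b(-\xi)=(-1)^bh_b(\xi)$. Also $h_b(0)\ne0$ when $b$ is even. The common zeros of $h_{n+1}$ and $h_{n+2}$ are therefore nonzero and fall into pairs $\pm\xi$. Let $m(c)$ be the number of pairs.

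\begin{lemma}\label{lem:kernel}
We have $\dim\ker K_c\ge m(c)$, and $K_c$ is invertible if $m(c)=0$.
\end{lemma}

\begin{proof}
Define $f_\xi(a,b)=\xi^ah_b(\xi)$ on the white vertices. By \eqref{eq:Kc} and \eqref{eq:rec},
\begin{equation}\label{eq:defect}
(K_cf_\xi)(a,b)=\begin{cases}
0&\text{if }b\le n-1,\\
-c\,\xi^ah_{n+1}&\text{if }b=n,\\
-\xi^a(c\,h_{n+2}+\xi h_{n+1})&\text{if }b=n+1.
\end{cases}
\end{equation}
So each common zero $\xi$ gives $f_\xi\in\ker K_c$. As $(a,b)$ runs over the white vertices, the odd polynomials $\xi^ah_b$ take every degree $1,3,\dots,2n-1$, so their span contains $\xi,\xi^3,\dots,\xi^{2n-1}$. Choose one zero from each pair. We get at most $(n+1)/2\le n$ nonzero numbers with distinct squares, and the corresponding $f_\xi$ are independent by Vandermonde's determinant.

Now suppose $m(c)=0$, so that $h_{n+1}$ and $h_{n+2}$ are coprime. Let $g$ be a function on the black vertices with $g^TK_c=0$, and put $g_b=\sum_ag(a,b)\xi^a$. Pairing $g$ with \eqref{eq:defect} gives the polynomial identity
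\[
(c\,g_n+\xi g_{n+1})h_{n+1}+c\,g_{n+1}h_{n+2}=0.
\]
Hence $h_{n+1}$ divides $g_{n+1}$, whose degree is at most $n-1$. So $g_{n+1}=0$, and then $g_n=0$. If $g\ne0$, choose $g(a,b)\ne0$ with $b$ maximal. Since $b\le n-1$, there is a white vertex $(a,b+1)$, and its other neighbors all have second coordinate greater than $b$. The entry of $g^TK_c$ at this vertex is $c\,g(a,b)\ne0$, a contradiction.
\end{proof}

The next lemma rests on a known description of the common zeros of two consecutive complete symmetric functions in three variables, which also underlies the $SU(3)$ fusion ring \cite{gepner}. We include the short argument.

\begin{lemma}\label{lem:triangles}
The number of $N$-triangles with $\rho(T)=c^{-2}$ is $m(c)$.
\end{lemma}

\begin{proof}
For $\xi\ne0$, let $z_1,z_2,z_3$ be the nonzero numbers determined by
\begin{equation}\label{eq:e}
e_1=\xi/c,\qquad e_2=1/c,\qquad e_3=\xi.
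\end{equation}
By \eqref{eq:rec}, $\sum_{b\ge0}h_b(\xi)q^b=1/D(q)$, where $D(q)=\prod_j(1+z_jq)$.

If $h_{N-2}(\xi)=h_{N-1}(\xi)=0$, then the recurrence gives $h_{b+N}(\xi)=\kappa h_b(\xi)$ for $b\geq 0$, where $\kappa=h_N(\xi)$. So $D$ divides $1-\kappa q^N$, and the $z_j$ are distinct with equal $N$th powers. Conversely, if the $z_j$ have this property, then $D$ divides some $1-\kappa q^N$. The quotient has degree $N-3$ and agrees with $1/D$ modulo $q^N$, so $h_{N-2}(\xi)=h_{N-1}(\xi)=0$.

Thus each common zero determines an $N$-triangle, which has $\rho=c^{-2}$ by \eqref{eq:e}. On the other hand, an $N$-triangle with $\rho=c^{-2}$ has $e_2\ne0$, so it has exactly two representatives with $e_2=1/c$. They are negatives of each other, and they satisfy \eqref{eq:e} with opposite values of $\xi$. This gives a bijection with the pairs $\pm\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pillow}]
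All rows of $AP_n$ have even length. So $P_n(0)=1$, and every matching has an even number of vertical edges between any two consecutive rows. We can therefore write
\[
P_n(t)=\prod_{\lambda\in\Lambda}(1+\lambda t^2)
\]
for a multiset $\Lambda$ of nonzero complex numbers. The factor $1+\lambda t^2$ vanishes when $c^{-2}=\lambda$, and a determinant vanishes to order at least the nullity of its matrix. By the two lemmas, every $\lambda\in\Lambda$ is a value of $\rho$, and hence positive. They also show that $\Lambda$ contains the multiset of nonzero values $\rho(T)$. To prove that it contains nothing more, it suffices to check that the two multisets have the same sum.

The sum of $\Lambda$ counts the matchings with exactly two vertical edges. Both edges join the same two rows, and the left one must be at even distance from the left end of each row. The left ends of consecutive rows differ by an odd amount, except for the two central rows. There the two edges may occupy any columns $x<x'$ in $[0,2n-1]$ with $x$ even and $x'$ odd. So the sum of $\Lambda$ is $\binom{n+1}2$.

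An equilateral triangle has $\rho=0$, and every other $N$-triangle is represented by exactly $N$ sets of $N$th roots of unity. Expand $|z_1+z_2+z_3|^2$ and sum over all such sets. Since the sum of $z\overline{z'}$ over ordered pairs of distinct $N$th roots of unity is $-N$, we get
\[
\sum_T\rho(T)=\frac1N\left[N\binom{N-1}2-N(N-2)\right]=\binom{N-2}2=\binom{n+1}2.\qedhere
\]
\end{proof}

An $N$-triangle is determined by the cyclic sequence of its three arc lengths. Complex conjugation reverses this sequence and preserves $\rho$. It fixes exactly the isosceles triangles, including the equilateral one if there is one. These are $\{1,\zeta^j,\zeta^{-j}\}$ for $1\le j<N/2$, where $\zeta=e^{2\pi\sqrt{-1}/N}$. Define
\[
s_n=\prod_{1\le j<N/2}\left(1+\Bigl(1+2\cos\frac{2\pi j}N\Bigr)^2\right),
\qquad
\ell_n=\prod_{\{T,\overline T\}}\bigl(1+\rho(T)\bigr),
\]
where the second product is over conjugate pairs of scalene $N$-triangles. By Theorem~\ref{thm:pillow},
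\[
\#AP_n=\ell_n^2\,s_n.
\]

\begin{corollary}[Tong's conjectures]\label{cor:tong}
The numbers $\ell_n$ and $s_n$ are positive integers. If $m+3\mid n+3$, then $\ell_m\mid\ell_n$, $s_m\mid s_n$ and $\#AP_m\mid\#AP_n$. Moreover, $P_m(t)\mid P_n(t)$ in $\Z[t]$.
\end{corollary}

\begin{proof}
The Galois group of $\mathbb Q(\zeta)$ permutes the $N$-triangles and commutes with conjugation. The $\rho(T)$ are algebraic integers, and $\rho(\gamma T)=\gamma\rho(T)$ for each automorphism $\gamma$. So the product of $1+\rho(T)t^2$ over a Galois-stable set of triangles, or of conjugate pairs, lies in $\Z[t]$. This applies to the isosceles triangles and to the scalene pairs. If $m+3\mid N$, the $(m+3)$-triangles form a Galois-stable subset of the $N$-triangles. Each of the required quotients is thus a product of the same kind.
\end{proof}

\begin{corollary}[Propp's conjecture]
The number $\#AP_n$ is a perfect square times $s_n$, where
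\[
\sum_{j\ge0}s_{2j+2}\,q^j=\frac{5+3q+q^2-q^3}{1-2q-2q^2-2q^3+q^4},\qquad
\sum_{j\ge0}s_{2j+3}\,q^j=\frac{5+6q+3q^2-2q^3}{1-2q-2q^2-2q^3+q^4}.
\]
\end{corollary}

\begin{proof}
Write $w=1+\sqrt{-1}=\alpha+\alpha^{-1}$. Then $s_n=|u_N|^2$, where $u_N=\prod_{1\le j<N/2}(w+\zeta^j+\zeta^{-j})$. The $j$th factor equals $\alpha^{-1}(\alpha+\zeta^j)(\alpha+\zeta^{-j})$, so
\[
u_{2r}=\frac{\alpha^r-\alpha^{-r}}{\alpha-\alpha^{-1}},\qquad
u_{2r+1}=\frac{\alpha^{r+1}+\alpha^{-r}}{\alpha+1}.
\]
For either parity, $|u_N|^2$ is a linear combination of the $r$th powers of the four numbers $\alpha^{\pm1}\overline\alpha^{\,\pm1}$. These are the roots of
\[
q^4-|w|^2q^3+(w^2+\overline w^2-2)q^2-|w|^2q+1=q^4-2q^3-2q^2-2q+1,
\]
which gives the denominator. From $u_1=u_2=1$, $u_3=w-1$, $u_4=w$ and $u_{N+2}=wu_N-u_{N-2}$, we find that $s_2,\dots,s_9$ are $5,5,13,16,37,45,109,130$. These values give the numerators.
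\end{proof}

The formula also identifies the growth constant, which Kotesovec estimated numerically as $1.2211384\ldots$ \cite{oeis}. Each non-equilateral $N$-triangle has the form $\{1,z,z'\}$ for exactly six ordered pairs of $N$th roots of unity, and only $O(N)$ pairs are left over. Passing from a Riemann sum to an integral gives
\[
\lim_{n\to\infty}(\#AP_n)^{1/n^2}
=\exp\left(\frac1{24\pi^2}\int_0^{2\pi}\!\!\int_0^{2\pi}
\log\bigl(4+2\cos\theta+2\cos\phi+2\cos(\theta-\phi)\bigr)\,d\theta\,d\phi\right).
\]

\section{Mirrors and Ciucu's Factorization Theorem}

We finish by applying Theorem~\ref{thm:main} to stems of both colors, with no sign-weighting. In this section $G$ is connected and all links have weight $1$. We may work over $\Z$ with indeterminate base weights, and we use the strict sign function of Lemma~\ref{lem:respect}.

A \emph{mirror} between $G_i$ and $G_j$ is a sequence of stems joining the two copies at distinct outer vertices $t_1,\dots,t_m$ of $G$, subject to two conditions. First, up to a homeomorphism of the plane, the stems lie in order on a line, and the subgraph formed by the stems and the two copies is symmetric about that line, with one copy on each side. Second, no other vertex of $H$ lies in a bounded face of this subgraph.

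Following Ciucu, we split $\{t_1,\dots,t_m\}$ into two \emph{classes}. One consists of the black $t_a$ with $a$ even and the white $t_a$ with $a$ odd. The other consists of the rest. Let $\varepsilon_a$ be the product of the signs of the two links at the $a$th stem.

\begin{lemma}\label{lem:mirror}
The sign $\varepsilon_a$ equals $1$ on one class and $-1$ on the other.
\end{lemma}

\begin{proof}
Take a path in $G$ from $t_a$ to $t_{a+1}$, of length $L$. Its two copies and the two stems form a symmetric simple cycle of length $2L+4$. This cycle encloses no stem, so reflection pairs off the vertices it encloses. By \eqref{eq:sign}, $\varepsilon_a\varepsilon_{a+1}=(-1)^{L+1}$. The sign therefore changes exactly when $t_a$ and $t_{a+1}$ have the same color, and so does the class.
\end{proof}

\begin{theorem}\label{thm:tree}
Let $H$ consist of a copy of $G$ for each vertex of a tree, a mirror for each edge of the tree, and possibly some leaves attached to the copies. Let $X$ be a set of outer vertices such that $G-X$ is balanced and $X$ meets each mirror in exactly one of its two classes. Suppose that every black leaf is attached to a copy of a vertex of $X$, and that every copy of a black vertex of $X$ is adjacent to exactly one root. Then $\#(G-X)\mid\#H$.
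\end{theorem}

Here the condition on mirrors means that $X\cap\{t_1,\dots,t_m\}$ equals a class.

\begin{proof}
By Lemma~\ref{lem:mirror}, we can move along the tree and choose $\sigma\in\{1,-1\}^k$ so that, on the mirror between $G_i$ and $G_j$, we have $\sigma_i\sigma_j\varepsilon_a=1$ exactly when $t_a\in X$. If $u\notin X$ is white, every root adjacent to a copy of $u$ is a stem at which $u\otimes\sigma$ cancels. This gives (i). If $v\in X$ is black, the adjacent roots partition the copies of $v$ into pairs and singletons. The column of $J$ at each such root is, up to sign, the restriction of $v\otimes\sigma$ to the corresponding part. This gives (ii). So $\sigma\in E_X$, and Theorem~\ref{thm:main} applies.
\end{proof}

With a single mirror, both classes can be used at once, and the factorization is complete.

\begin{corollary}[Ciucu \cite{ciucu}]
Let $H$ be balanced and consist of two copies of $G$ and a mirror with $2w$ stems, whose classes are $X_+$ and $X_-$. Then
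\[
\#H=2^w\,\#(G-X_+)\,\#(G-X_-).
\]
\end{corollary}

\begin{proof}
Name the classes so that $\varepsilon_a=\pm1$ on $X_\pm$. As above, $(1,\pm1)\in E_{X_\pm}$. Since $H$ is balanced, the excesses of white over black vertices in $G-X_+$ and $G-X_-$ add up to zero. If they are nonzero, Lemma~\ref{lem:block} applied to the class with positive excess shows that $\#H=0$, and both sides vanish.

Otherwise form $\cS$ and $\cT$ from the vectors $(1,1)$ and $(1,-1)$. Up to sign, each $y_{v,j}$ is the indicator of a white stem and each $z_{u,j}$ is twice the indicator of a black stem. If there are $b$ black stems, then $\cS$ and $\cT$ are bases with determinants $\pm2^{|W|}$ and $\pm2^{|B|+b}$. By \eqref{eq:action} and \eqref{eq:minor},
\[
\#H=\pm2^{|B|+b-|W|}\,\#(G-X_+)\,\#(G-X_-).
\]
The exponent is $w$, because $2|B|+b=2|W|+2w-b$. All three matching polynomials have nonnegative coefficients, so we may take the sign to be positive.
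\end{proof}

Two questions remain. Theorem~\ref{thm:sharp} assumes that different roots are attached at inequivalent vertices, and we do not know the optimal exponent without that assumption. Also, our proofs are algebraic, and we have no combinatorial interpretation of the integers $\ell_n$ or $\#AP_n/\#AP_m$.

\end{document}
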